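# Classification of bounded soliton solutions and rigidity of the discrete spectrum for the two-dimensional generalized nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all bounded soliton solutions of the two-dimensional generalized nonlinear Schrödinger equations on zero background. The Lax pair allows the eigenvalues to vary with $y$ and $t$. We prove that they are nevertheless constant for every smooth solution, with or without radiation, that exists for all real times, decays in $x$, and is bounded on finite time intervals. Boundedness cannot be relaxed to any power growth in $y$. As a consequence, the bounded $N$-soliton solutions with arbitrary multiplicities are described exactly by their eigenvalues and $N$ entire functions. For simple eigenvalues, the Hirota solitons are precisely those whose auxiliary field is bounded too. We also classify the reflectionless traveling waves, exclude localized traveling waves, and show that localized initial data with an eigenvalue have no global bounded solution.

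**Keywords:** soliton, traveling wave, generalized nonlinear Schrödinger equation, Liouville theorem, spectral curve

## 1. Introduction

The solitons of the one-dimensional nonlinear Schrödinger (NLS) equation are completely known: they are the reflectionless potentials of the Zakharov–Shabat problem [1], [2]. In two dimensions, direct methods produce many solutions but do not show whether the list is complete.

We answer this question for the two-dimensional generalized NLS equations (GNLSE)

$$iq_t+q_{xy}-vq+\alpha q-i\beta q_x=0,\tag{1}$$
$$v_x+2(|q|^2)_y=0,\tag{2}$$

where $v,\alpha,\beta$ are real. Burdik, Shaikhova and Rakhimzhanov [3] studied their one-soliton, two-soliton and plane traveling wave solutions. The substitution

$$q=e^{i\alpha t}\tilde q(x+\beta t,y,t),\qquad v=\tilde v(x+\beta t,y,t)\tag{3}$$

removes both constants, so **we take $\alpha=\beta=0$ unless stated otherwise**.

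Much more is known for this reduced system. It has a bilinear form, a twistor description and determinant solutions [4]–[6]. Curved solitons containing arbitrary functions appear in [7] and recently in [8]. Solitons whose eigenvalues solve $\lambda_t=2\lambda\lambda_y$ go back to [9], [10]; see [12] for the local theory of this complex Burgers equation. The closest work is that of Kakei, Ikeda and Takasaki [11], who construct local $N$-soliton solutions with both features. These works construct solutions. We prove converse and global statements, which to our knowledge are new.

Let $J$ be an open time interval. A smooth solution is *admissible* if $(y,t)\mapsto q(\cdot,y,t)$ is a smooth map from $\mathbb R\times J$ to the Schwartz space $\mathcal S(\mathbb R)$. This imposes nothing as $|y|\to\infty$. The solution is *global* if $J=\mathbb R$. Our only growth assumption is

$$C(\tau):=\sup_{x,y\in\mathbb R,\ |t|\le\tau}|q|<\infty\quad\text{for every }\tau\ge0.\tag{4}$$

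We show that (4) makes the discrete spectrum of a global admissible solution constant (Theorem 1). We describe all reflectionless solutions (Theorem 2), find the bounded ones (Theorem 3), and characterize the Hirota solitons among them (Theorem 4).

Section 2 derives the evolution of the scattering data from the Lax pair. Section 3 proves the rigidity of the spectrum. Sections 4 and 5 treat solitons and traveling waves, and Section 6 concludes.

## 2. Lax pair

Put $D=\partial_t-2\lambda\partial_y$, $\sigma_3=\operatorname{diag}(1,-1)$ and

$$U=-i\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad V=\begin{pmatrix}-iv/2&iq_y\\ i\bar q_y&iv/2\end{pmatrix}.$$

Equations (1)–(2) are equivalent to [3]

$$[\partial_x-U,\,D-V]=DU-V_x+[U,V]=0.\tag{5}$$

For an admissible solution, the limits $v_\pm(y,t)$ of $v$ as $x\to\pm\infty$ exist and are smooth, and $v_+-v_-=-2\partial_y\int|q|^2dx$. Thus only one limit can be prescribed in an initial value problem. We do not assume $v_+=v_-$.

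We recall the standard scattering theory [2, Ch. 2]. Let $\mathbb C_+$ be the open upper half-plane. For $\operatorname{Im}\lambda\ge0$, the equation $\Psi_x=U\Psi$ has unique solutions with

$$e^{i\lambda x}\phi\to(1,0)^T\quad(x\to-\infty),\qquad e^{-i\lambda x}\psi\to(0,1)^T\quad(x\to+\infty).$$

They are given by Volterra series. They are holomorphic in $\mathbb C_+$, continuous up to $\mathbb R$, and smooth in $(x,y,t)$. The displayed limits may be differentiated in $y,t$. The same limits hold as $\lambda\to\infty$, locally uniformly in $(x,y,t)$.

The function $a=\det(\phi,\psi)$ is independent of $x$, tends to $1$ as $\lambda\to\infty$, and satisfies

$$|a-1|\le \exp\|q(\cdot,y,t)\|_{L^1}-1.\tag{6}$$

For real $\lambda$,

$$\phi=a\,(\bar\psi_2,-\bar\psi_1)^T+b\,\psi,\qquad |a|^2+|b|^2=1.\tag{7}$$

The zeros of $a$ in $\mathbb C_+$ are the *eigenvalues*, and their orders are the multiplicities. They are $L^2$ eigenvalues of $i\sigma_3\partial_x-i\sigma_3Q$. Since the first term is self-adjoint, they satisfy

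$$\operatorname{Im}\lambda\le\sup_x|q(x,y,t)|.\tag{8}$$

**Lemma 1.** *For an admissible solution,*

$$(D-V)\phi=\tfrac i2v_-\phi,\qquad (D-V)\psi=-\tfrac i2v_+\psi,\tag{9}$$
$$Da=\tfrac i2(v_--v_+)\,a.\tag{10}$$

*Proof.* By (5), $(D-V)\phi$ solves $\Psi_x=U\Psi$. After multiplication by $e^{i\lambda x}$ it tends to $(iv_-/2,0)^T$ at $-\infty$. Uniqueness gives the first identity, and the second is proved in the same way. Since $\operatorname{tr}V=0$, they imply (10). ∎

## 3. Rigidity of the discrete spectrum

### 3.1 Description of the spectral curve method

We collect the eigenvalues at all $(y,t)$ into one complex curve and apply potential theory to it.

*The spectral curve.* We use the twistor coordinate $z=y+2\lambda t$ (cf. [5]). The map $(\lambda,y,t)\mapsto(\lambda,z)$ is a diffeomorphism of $\mathbb C_+\times\mathbb R^2$ onto $\mathbb C_+\times\mathbb C$, and

$$\operatorname{Im}z=2t\operatorname{Im}\lambda.\tag{11}$$

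**Lemma 2.** *Locally, $a$ is a holomorphic function of $(\lambda,z)$ multiplied by a nonvanishing smooth function.*

*Proof.* Let $\sigma\in C_c^\infty(\mathbb R^2)$ agree with $\frac i2(v_--v_+)$ near a given point $(y_0,t_0)$. Using its Fourier transform, put

$$g(\lambda,y,t)=\frac1{4\pi^2}\iint e^{i(\mu y+\nu t)}\frac{\hat\sigma(\mu,\nu)}{i(\nu-2\lambda\mu)}\,d\mu\,d\nu .$$

On compact subsets of $\mathbb C_+$ we have $|\nu-2\lambda\mu|\ge c(|\mu|+|\nu|)$, so the singularity is integrable. Hence $g$ is smooth, holomorphic in $\lambda$, and $Dg=\sigma$.

By (10), $ae^{-g}$ is annihilated by $\partial_{\bar\lambda}$ and $D$ near $(y_0,t_0)$. These two independent vector fields annihilate $\lambda$ and $z$, so they span the Cauchy–Riemann operators in the coordinates $(\lambda,z)$. ∎

For a global solution, $\Sigma=\{a=0\}$ is therefore a closed analytic curve in $\mathbb C_+\times\mathbb C$, possibly empty. A *vertical line* $\{\lambda_0\}\times\mathbb C$ in $\Sigma$ is a constant eigenvalue.

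*Superharmonic functions.* The next lemma is a form of a classical argument of Hartogs.

**Lemma 3.** *Let $\Omega\subset\mathbb C$ be a domain, and let $\Gamma$ be a closed analytic curve in $\Omega\times\mathbb C$ containing no vertical line. Suppose that $\Gamma\subset\Omega\times Z$ with $Z$ open, that $h$ is harmonic in $Z$, and that $h(z)\to+\infty$ as $z\to\infty$ in $Z$. Then*

$$u(\lambda)=\inf\{h(z):(\lambda,z)\in\Gamma\},\qquad\inf\emptyset=+\infty,$$

*is superharmonic in $\Omega$ or identically $+\infty$.*

*Proof.* Suppose that $(\lambda_n,z_n)\in\Gamma$, that $\lambda_n\to\lambda\in\Omega$, and that $h(z_n)$ is bounded above. Then a subsequence converges to a point of $\Gamma$. Hence $u>-\infty$, finite infima are attained, and $u$ is lower semicontinuous.

Let $u(\lambda_0)=h(z_0)$ with $(\lambda_0,z_0)\in\Gamma$. The fiber over $\lambda_0$ is discrete. By Weierstrass preparation, $\Gamma$ is given near this point by the roots $z_1(\lambda),\dots,z_n(\lambda)$ of a monic polynomial with holomorphic coefficients, and all these roots equal $z_0$ at $\lambda_0$.

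The symmetric function $\frac1n\sum h(z_l(\lambda))$ is harmonic, is at least $u$, and equals $u$ at $\lambda_0$. Thus $u(\lambda_0)$ dominates the means of $u$ over small circles. Where $u=+\infty$, this inequality is trivial. ∎

### 3.2 Application

**Theorem 1.** *Let $(q,v)$ be a global admissible solution.*

*(a) Either the eigenvalues and their multiplicities are independent of $(y,t)$, or every point of $\mathbb C_+$ outside a set of logarithmic capacity zero is an eigenvalue for some $(y,t)$.*

*(b) Under condition (4), the first alternative holds.*

*Proof.* Let $\Gamma$ be the union of the irreducible components of $\Sigma$ that are not vertical lines. Components form a locally finite family, so $\Gamma$ is a closed analytic curve [13, §5]. If $\Gamma$ is empty, the eigenvalues are constant, and so are their multiplicities by the argument principle. Assume that $\Gamma\ne\emptyset$.

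(a) This step follows the classical treatment of values omitted by an analytic curve, due to Tsuji (see [14]). Choose $\lambda_0$ with nonempty fiber, and $z_*$ outside that fiber. The set $S=\{\lambda:(\lambda,z_*)\in\Gamma\}$ is closed and discrete in $\mathbb C_+$.

Apply Lemma 3 over $\Omega=\mathbb C_+\setminus S$ with $h=\log|z-z_*|$. Since $u(\lambda_0)<\infty$, the set $\{u=+\infty\}$ has capacity zero [15, §3.5]. This is exactly the set of $\lambda$ with empty fiber.

(b) Let $\Omega=\{\operatorname{Im}\lambda>C(0)\}$. By (8) and (11), no point of $\Gamma$ over $\Omega$ has real $z$. The part of $\Gamma$ over $\Omega$ therefore splits into two closed analytic curves $\Gamma_\pm$, on which $\pm\operatorname{Im}z>0$.

Apply Lemma 3 to $\Gamma_+$ with $Z=\mathbb C_+$ and

$$h(z)=\operatorname{Im}z+\log|z+i|.$$

Then $u\ge0$. If $\operatorname{Im}\lambda>C(\tau)$, every point of $\Gamma_+$ over $\lambda$ has $t>\tau$ by (8). Hence

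$$u(\lambda)\ge2\tau\operatorname{Im}\lambda\qquad\text{for }\operatorname{Im}\lambda>C(\tau).\tag{12}$$

Suppose that $u\not\equiv+\infty$. For $\varepsilon>0$, the function

$$u(\lambda)-2\tau\big(\operatorname{Im}\lambda-C(0)\big)+\varepsilon\log|\lambda+i|$$

is superharmonic and has nonnegative lower limits on $\partial\Omega$. By (12) and $u\ge0$, the sum of its first two terms is bounded below, so the function tends to $+\infty$ at infinity. By the minimum principle it is nonnegative. Letting $\varepsilon\to0$ and then $\tau\to\infty$ gives $u\equiv+\infty$, a contradiction.

Thus $\Gamma_+$ is empty. Replacing $z$ by $-z$ shows that $\Gamma_-$ is empty too. All fibers over the open set $\Omega$ are then empty, which contradicts the proof of (a). ∎

**Corollary 1.** *Let $q_0\in\mathcal S(\mathbb R^2)$, and suppose that $q_0(\cdot,y)$ has an eigenvalue for some $y$. Then no global admissible solution with $q|_{t=0}=q_0$ satisfies (4), whatever the boundary values of $v$. This applies to every real $q_0$ with $|\int q_0(x,y)\,dx|>\pi/2$ for some $y$.*

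*Proof.* By (6) there are no eigenvalues for large $|y|$, so the spectrum is not constant and Theorem 1 applies.

For real $q_0$, the function $a$ is real on the imaginary axis, and direct integration gives $a(0)=\cos\int q_0\,dx$. By continuity and decay in $y$, this number is negative for some $y$. Since $a(i\eta)\to1$ as $\eta\to\infty$, there is an eigenvalue. ∎

## 4. Soliton solutions

An *$N$-soliton solution* is an admissible solution that has $b\equiv0$ and $N$ eigenvalues, counted with multiplicity, at each $(y,t)$. No formula for the solution is assumed.

### 4.1 Description of the dressing method

We use the known polynomial form of the dressing method [11, §3.1], written with congruences so that eigenvalues may collide.

*The linear system.* Write $A^*(\lambda)=\overline{A(\bar\lambda)}$. Let $\mathcal K$ be the real algebra of polynomial matrices

$$\begin{pmatrix}A&B\\-B^*&A^*\end{pmatrix}.\tag{13}$$

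Let $P$ be monic of degree $N\ge1$, with all zeros in $\mathbb C_+$. In what follows, a congruence $F\equiv0$ means that $F/P$ is holomorphic at those zeros. Quotients and remainders modulo $P$ are given by Cauchy integrals, so they depend smoothly on parameters.

**Lemma 4.** *Let $\mathbf e$ be $(E,1)^T$ or $(1,E)^T$, with $E$ holomorphic near the zeros of $P$.*

*(a) If $X\in\mathcal K$, $\deg X<N$ and $X\mathbf e\equiv0$, then $X=0$.*

*(b) There is a unique $T=\lambda^NI+\lambda^{N-1}T_1+\dots\in\mathcal K$ with $T\mathbf e\equiv0$. It depends smoothly on $P$ and on the remainder of $E$, and $\det T=PP^*$.*

*Proof.* If $X\in\mathcal K$ and $X\mathbf e\equiv0$, multiplication by the adjugate shows that $P$ divides $\det X$. This determinant has real coefficients, so $PP^*$ divides it. If $\deg X<N$, it must vanish. On $\mathbb R$ it equals $|A|^2+|B|^2$, which proves (a).

In (b) we have $4N$ real linear equations in $4N$ real unknowns, and the system is nonsingular by (a). Finally, $\det T$ is monic of degree $2N$ and divisible by $PP^*$. ∎

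*Soliton data.* These are triples $(P,\gamma,w)$ depending smoothly on $(y,t)\in\mathbb R\times J$. Here $P$ is as above, $\gamma$ is a polynomial of degree less than $N$ coprime to $P$, the function $w(y,t)$ is real, and

$$DP\equiv0,\qquad D\gamma\equiv-iw\gamma.\tag{14}$$

The first condition allows us to apply $D$ to congruences.

### 4.2 Application

*All $N$-soliton solutions*

**Theorem 2.** *Given soliton data, take $T$ from Lemma 4 with $\mathbf e=(\gamma e^{-2i\lambda x},1)^T$, and let $(A_1,B_1)$ be the first row of $T_1$. Then*

$$q=2iB_1,\qquad v=w+4\partial_y\operatorname{Im}A_1\tag{15}$$

*defines a bijection from soliton data onto $N$-soliton solutions. Moreover, $a=P/P^*$, $w=(v_++v_-)/2$, and*

$$|q|\le C_N\rho,\tag{16}$$

*where $\rho(y,t)$ is the largest modulus of a zero of $P$. A $0$-soliton solution has $q=0$.*

*Proof. The equations.* By (15), $Q=i[\sigma_3,T_1]$. Put

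$$\tilde V=-2\partial_yT_1-\tfrac i2w\sigma_3=V-2(\operatorname{Re}A_1)_yI.$$

Since $\det T=PP^*$, the scalar term is independent of $x$. The matrices

$$T_x-i\lambda T\sigma_3-UT,\qquad DT-\tfrac i2wT\sigma_3-\tilde VT$$

belong to $\mathcal K$ and have degree less than $N$. They annihilate $\mathbf e$ modulo $P$, as one sees by differentiating $T\mathbf e\equiv0$ and using

$$\mathbf e_x=-i\lambda(\sigma_3+I)\mathbf e,\qquad D\mathbf e\equiv-\tfrac i2w(\sigma_3+I)\mathbf e.$$

By Lemma 4(a), both matrices vanish. Thus $\Psi=Te^{-i\lambda x\sigma_3}$ satisfies $\Psi_x=U\Psi$ and $D\Psi=\tilde V\Psi+\frac i2w\Psi\sigma_3$. Cross-differentiation gives (5).

*Decay and scattering data.* As $x\to-\infty$, the remainder of $\gamma e^{-2i\lambda x}$ decays exponentially with all derivatives, locally uniformly in $(y,t)$. The same holds for $\gamma^{-1}e^{2i\lambda x}$ as $x\to+\infty$. By Lemma 4(b), in the same sense,

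$$T\to\operatorname{diag}(P^*,P)\quad(x\to-\infty),\qquad T\to\operatorname{diag}(P,P^*)\quad(x\to+\infty).$$

Hence the solution is admissible, $v_++v_-=2w$, and $\Psi=P^*(\phi,\psi)$. It follows that $a=P/P^*$, $b=0$, and

$$\gamma\phi+\psi\equiv0.\tag{17}$$

The vector $\phi$ never vanishes, so (17) determines $\gamma$. The map is therefore injective.

On $[-\rho,\rho]$ we have $|B|\le|P|\le(2\rho)^N$. Rescaling this interval and using the equivalence of norms on polynomials of degree less than $N$ gives (16).

*Surjectivity.* Take an $N$-soliton solution. Since $|a|=1$ on $\mathbb R$ and $a(\infty)=1$, the function $a$ is a finite Blaschke product $P/P^*$. By the argument principle $P$ is smooth in $(y,t)$, and (10) gives $DP\equiv0$.

Put $T=P^*(e^{i\lambda x}\phi,\,e^{-i\lambda x}\psi)$. By (7), on $\mathbb R$ we have $T_{11}=\bar T_{22}$ and $T_{21}=-\bar T_{12}$. Reflection makes $T$ entire, with $T=\lambda^N(I+o(1))$ at infinity. So $T$ is a monic element of $\mathcal K$. The equation in $x$ gives $Q=i[\sigma_3,T_1]$, or $Q=0$ if $N=0$.

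At each zero of $P$, the vectors $\phi$ and $\psi$ are nonzero, while $\det(\phi,\psi)\equiv0$. Dividing by a nonzero component of $\phi$ and interpolating gives a unique $\gamma$ of degree less than $N$ satisfying (17). It is coprime to $P$. It is smooth because its coefficients solve an injective linear system with smooth coefficients.

Applying $\partial_x-U$ to (17) gives $\gamma_x=0$. Applying $D-V$ and using (9) gives (14) with $w=(v_++v_-)/2$. Finally, (17) says that $T\mathbf e\equiv0$. Thus $q$ is given by (15). So is $v$, since (2) determines it from $q$ and $w$. ∎

*The bounded $N$-soliton solutions*

**Theorem 3.** *For a global $N$-soliton solution, the following are equivalent: (i) condition (4) holds; (ii) $P$ is independent of $(y,t)$; (iii) $q$ is bounded on $\mathbb R^3$; (iv) $v_+=v_-$.*

*Under the boundary condition $v_-=0$, these solutions are exactly (15) with $w=0$, constant $P=\prod_j(\lambda-\lambda_j)^{m_j}$, and*

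$$\gamma\equiv\exp\sum_{s=0}^{m_j-1}(\lambda-\lambda_j)^sF_{js}(y+2\lambda t)\pmod{(\lambda-\lambda_j)^{m_j}}\quad\text{for each }j,\tag{18}$$

*where the $F_{js}$ are $N$ arbitrary entire functions.*

*Proof.* Theorem 1 and (16) give (i)⇒(ii)⇒(iii), and (iii)⇒(i) is trivial. By (10), (ii) implies (iv). If (iv) holds, then for each $\lambda\in\mathbb C_+$ the function $a$ is entire in $y+2\lambda t$ and bounded by $1$. It is therefore constant, which gives (ii).

If also $v_-=0$, then $w=0$. Choose a smooth logarithm of $\gamma(\lambda_j,y,t)$ on $\mathbb R^2$, and let $\Theta$ be the corresponding Taylor polynomial of $\log\gamma$ at $\lambda_j$, of degree less than $m_j$. Then $D\Theta\equiv0$ modulo $(\lambda-\lambda_j)^{m_j}$.

At $\lambda=\lambda_j$ this is the Cauchy–Riemann equation, so $\Theta(\lambda_j)=F_{j0}(y+2\lambda_jt)$ with $F_{j0}$ entire. Subtract $F_{j0}(y+2\lambda t)$, divide by $\lambda-\lambda_j$, and repeat. This gives (18). Conversely, (18) implies (14). ∎

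*Sharpness of the assumptions*

The polynomial $H=\lambda^{2N}-2t\lambda-y-i$ has no real zeros. It has $N$ zeros in $\mathbb C_+$ at $y=t=0$, and hence at every $(y,t)$. Let $P$ be the monic factor with those zeros. Since $DH=0$ and $P$ is coprime to $H/P$, we have $DP\equiv0$.

The data $(P,1,0)$ give a global smooth $N$-soliton solution with nonconstant eigenvalues. By (16),

$$|q|\le C_{N,\tau}(1+|y|)^{1/(2N)}\qquad(|t|\le\tau).$$

Thus Theorem 1(b) fails if any positive power of $|y|$ is allowed in (4). For $N=1$ the solution is

$$q=2\eta e^{-2i\xi x}\operatorname{sech}2\eta x,\qquad v=-4(\eta\tanh2\eta x)_y,\qquad \xi+i\eta=t+\sqrt{y+t^2+i},$$

with the principal square root.

Both time directions are needed as well. The same formulas with $\xi+i\eta=(i-y)/(2t)$ give a bounded solution for $t>1$ with a nonconstant eigenvalue.

**Corollary 2.** *Let $q$ be a bounded global $N$-soliton solution with $N\ge1$. There are arbitrarily small perturbations of $q|_{t=0}$ in $\mathcal S(\mathbb R^2)$ for which no admissible solution exists on any open interval containing $t=0$.*

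*Proof.* Take $q_0=s(y)\,q(s(y)x,y,0)$, where $s=1+\varepsilon\chi$, $\varepsilon>0$, and $\chi\ge0$ is a nonzero smooth function with compact support. The perturbation tends to zero in $\mathcal S(\mathbb R^2)$ with $\varepsilon$, and the eigenvalues of $q_0$ are $s(y)\lambda_j$.

Let $\lambda_1$ have the least modulus. Then $a(\lambda_1,y,0)$ vanishes for large $|y|$, but not where $\chi>0$. For an admissible solution, Lemma 2 shows that the zero set of $a(\lambda_1,\cdot,\cdot)$ is discrete or is all of $\mathbb R\times J$. This is a contradiction. ∎

*The Hirota solitons*

Let the eigenvalues in (18) be simple, and put $k_j=-2i\lambda_j$, so that $\operatorname{Re}k_j>0$. Define

$$e_j=-2i\gamma(\lambda_j)e^{k_jx}\frac{P^*(\lambda_j)}{P'(\lambda_j)}=\exp\big[k_jx+F_j(y+ik_jt)\big],$$

where $F_j$ is $F_{j0}$ plus a constant. Let $\mathbf g=(e_j)$, $\mathbf 1=(1,\dots,1)^T$, $\mathcal E=\operatorname{diag}(e_j)$, $G_{jl}=(k_j+\bar k_l)^{-1}$ and $K=\mathcal EG$. Then (15) takes the familiar form

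$$q=\mathbf 1^T(I+K\bar K)^{-1}\mathbf g,\qquad v=-2(\log f)_{xy},\qquad f=\det(I+K\bar K).\tag{19}$$

To verify this, first note that $G$ is the Gram matrix of the functions $e^{-k_js}$ on $(0,\infty)$, so it is positive definite. Since $f=\det\bar G\,\det(\bar G^{-1}+\mathcal EG\bar{\mathcal E})$, monotonicity of determinants shows that $f>0$ and

$$f\asymp\prod_j(1+|e_j|^2).\tag{20}$$

Here the two-sided constants depend only on the $k_j$.

Next write

$$2iB/P=\sum\frac{r_j}{\lambda-\lambda_j},\qquad 2i(A^*/P-1)=\sum\frac{s_j}{\lambda-\lambda_j}.$$

The condition $T\mathbf e\equiv0$ becomes $\mathbf r=\mathbf g+K\bar{\mathbf s}$ and $\mathbf s=-K\bar{\mathbf r}$. As $q=\sum r_j$, the first formula in (19) follows. Also $(K\bar K)_x=\mathbf g\mathbf 1^T\bar K$. Since $f$ is real, this gives

$$(\log f)_x=\mathbf 1^T\bar K\mathbf r=-\operatorname{Re}\sum s_j=-2\operatorname{Im}A_1+\text{const},$$

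which proves the second formula.

**Theorem 4.** *Let a global $N$-soliton solution satisfy (4) and $v_-=0$, and have simple eigenvalues. Then $v$ is bounded on $\mathbb R^3$ if and only if every $F_j$ is affine. With $\alpha,\beta$ restored, these solutions are exactly (19) with*

$$e_j=\exp\big[k_jx+p_jy+(\beta k_j+ik_jp_j+i\alpha)t+\theta_{j0}\big],\qquad p_j,\theta_{j0}\in\mathbb C.\tag{21}$$

For $N=1,2$ these are the families studied in [3]. The term $-\beta k_j$ in the arXiv version of [3] should read $+\beta k_j$.

*Proof.* We have $f=\det\begin{pmatrix}I&K\\-\bar K&I\end{pmatrix}$. Thus $f$ is a linear combination, with constant coefficients, of the monomials $\prod_{j\in S}e_j\prod_{l\in S'}\bar e_l$. By (20), each monomial is $O(f)$. If the $F_j$ are affine, then $f_x,f_y,f_{xy}=O(f)$, and $v$ is bounded.

Conversely, put $W=f_y/f$ and suppose that $|W_x|=|v|/2\le L$. Let

$$x_j(y,t)=-\frac{\operatorname{Re}F_j(y+ik_jt)}{\operatorname{Re}k_j}$$

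be the point where $|e_j|=1$. Constants $C$ below depend only on the $k_j$.

*Step 1: $|W|\le CL$.* Fix $(y,t)$ and an interval $[x',x'']$ with no $x_j$ in its interior. Let $m$ be the maximum of $|W-W(x')|$ on this interval, and put

$$h=\frac{f_y-W(x')f}{\prod_{x_j\le x'}|e_j|^2}=\sum_{\mu\in\Lambda}h_\mu e^{\mu x}.$$

The finite set $\Lambda\subset\mathbb C$ can be chosen to depend only on the $k_j$. By (20), $|h|\asymp|W-W(x')|$ on the interval.

Distinct exponentials are linearly independent. By equivalence of norms and translation, $|h_\mu e^{\mu x}|$ is at most $C$ times the maximum of $|h|$ on any unit interval with endpoint $x$.

Suppose that $x''-x'\ge\ell\ge1$. On the first unit interval $|h|\le CL$, so the terms with $\operatorname{Re}\mu\le0$ are bounded by $CL$ throughout $[x',x'']$. On the last unit interval $|h|\le Cm$, so the other terms are bounded by $Cme^{-\delta(x''-x)}$, where $\delta>0$ depends only on $\Lambda$.

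Use these bounds on $[x',x''-\ell]$, and use $|W_x|\le L$ on the rest. We obtain

$$m\le CL+Cme^{-\delta\ell}+\ell L.$$

This also holds trivially if $x''-x'<\ell$. Fixing $\ell$ with $Ce^{-\delta\ell}\le1/2$ gives $m\le CL$. The $x_j$ divide the line into at most $N+1$ intervals, and $W\to0$ as $x\to-\infty$. Hence $|W|\le CL$ everywhere.

*Step 2: the points $x_j$ have bounded increments.* Fix $t$ and put $\kappa_j=2\operatorname{Re}k_j$. By (20),

$$\log f=\Phi+O(1),\qquad \Phi(x,y)=\sum_j\kappa_j\big(x-x_j(y)\big)_+.$$

By Step 1, $|\Phi(x,y')-\Phi(x,y)|\le M$ whenever $|y'-y|\le1$, with $M$ independent of $x,y,t$. Moreover, for $d\ge0$,

$$\Phi(x+d,y)+\Phi(x-d,y)-2\Phi(x,y)=\sum_l\kappa_l\big(d-|x-x_l(y)|\big)_+.$$

Take $x=x_j(y')$ and $d=\min_l|x-x_l(y)|$. This second difference is zero at $y$ and at least $\kappa_jd$ at $y'$. Hence $d\le d_0:=4M/\min_l\kappa_l$.

As $y'$ runs through $[y,y+1]$, the continuous function $x_j(y')$ thus stays in a union of $N$ intervals of length $2d_0$. It follows that

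$$|x_j(y+s,t)-x_j(y,t)|\le2Nd_0\qquad(0\le s\le1).$$

*Step 3: Liouville's theorem.* The variable $z=y+ik_jt$ covers $\mathbb C$. By Step 2, the entire function $F_j(z+s)-F_j(z)$ has bounded real part, so it is constant in $z$. Therefore $F_j'(z+s)=F_j'(z)$ for all $s\in[0,1]$, and $F_j$ is affine. Substitution (3) gives (21). ∎

## 5. Traveling wave solutions

### 5.1 Description of the reduction

Apart from a phase, the traveling waves in [3] depend on one variable. We allow an arbitrary two-dimensional profile:

$$q=e^{i\omega t}R(x-c_1t,\,y-c_2t),\qquad\omega,c_1,c_2\in\mathbb R.\tag{22}$$

Translations in $x$ and constant phases do not change $a$, so $a_t=-c_2a_y$. Equation (10) can then be integrated. At $t=0$, with $M(y)=\int|R(x,y)|^2dx$, it gives

$$a(\lambda,y)=a(\lambda,0)\exp\Big[-i\,\frac{M(y)-M(0)}{c_2+2\lambda}\Big],\qquad\lambda\ne-c_2/2.\tag{23}$$

### 5.2 Application

**Theorem 5.** *(a) An admissible solution of the form (22) with $\inf_y\|R(\cdot,y)\|_{L^1}=0$ has $q=0$. In particular, there is no nonzero traveling wave with profile in $\mathcal S(\mathbb R^2)$.*

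*(b) The $N$-soliton solutions of the form (22) with $v_-=0$ are exactly (15) with $w=0$, constant $P$, and*

$$\gamma\equiv\gamma_0(\lambda)\exp\Big[i\,\frac{\omega+2c_1\lambda}{c_2+2\lambda}\,(y+2\lambda t)\Big],\tag{24}$$

*where $\gamma_0$ is any fixed polynomial of degree less than $N$ coprime to $P$.*

*Proof.* By (23), the eigenvalues, their multiplicities, and the values of $|a|$ on $\mathbb R$ are independent of $y$.

In case (a), (6) shows that there are no eigenvalues and that $|a|=1$ on $\mathbb R$. The solution is a $0$-soliton solution, so $q=0$ by Theorem 2.

In case (b), $P$ is constant, so $w=0$ by (10). Multiplying $\gamma$ by $e^{i\vartheta+2i\lambda x_0}$, with $\vartheta,x_0$ real, replaces $q(x)$ by $e^{i\vartheta}q(x-x_0)$. Since $q$ determines $\gamma$, condition (22) is equivalent to

$$\gamma_t+c_2\gamma_y\equiv i(\omega+2c_1\lambda)\gamma.$$

Also $\gamma_t\equiv2\lambda\gamma_y$ by (14). As $c_2+2\lambda$ is invertible modulo $P$, the solutions of these two equations are exactly (24). ∎

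For simple eigenvalues, (24) means that $p_j=(i\omega-c_1k_j)/(c_2+ik_j)$. The lines $|e_j|=1$ then have slopes

$$\frac{dx}{dy}=\frac{c_1c_2-\omega}{|c_2+ik_j|^2}.$$

For generic parameters the wave is thus a rigidly moving pattern of $N$ nonparallel line solitons.

## 6. Conclusion

Although the Lax pair of the two-dimensional GNLSE is nonisospectral, every global admissible solution satisfying (4) has constant discrete spectrum. Explicit solutions show that this fails under any power growth in $y$, and for solutions defined only on a half-line of time. The rigidity gives the complete list of bounded $N$-soliton solutions, an intrinsic characterization of the Hirota solitons, and an obstruction to global existence for localized data. We have also found all reflectionless traveling waves with $v_-=0$.

We have not treated nonzero backgrounds, existence for data without eigenvalues, or the analogue of Theorem 4 for multiple eigenvalues.
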